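\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{notn}[thm]{Notation}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PGL}{\mathrm{PGL}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\fix}{fix}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\diag}{diag}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fd}{\mathfrak d}
\newcommand{\ff}{\mathfrak f}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fr}{\mathfrak r}
\newcommand{\ft}{\mathfrak t}
\newcommand{\cB}{\mathcal B}
\newcommand{\cG}{\mathcal G}
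\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\sT}{\mathscr T}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\G}{\Gamma}
\newcommand{\eps}{\varepsilon}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\begin{document}

\title[Closed geodesics and component groups]{Closed geodesics and component groups of\\ Drinfeld modular Jacobians}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11G18, 11G09, 11M36, 05C25}
\keywords{Component group; Drinfeld modular curve; Ihara zeta function; congruence subgroup.}

\begin{abstract}
Let $\Phi$ be the group of components at infinity of a Drinfeld modular Jacobian over $\F_q(T)$. For $J_0(\fp)$ with $\fp$ prime, Papikian proved that $\ln|\Phi|\sim c(q)|\fp|$. We prove that
$$\ln|\Phi|=c(q)|\fp|-\frac{\ln|\fp|}{q-1}+O(\ln\ln|\fp|).$$
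We show that the remainder has a limiting distribution, and we find its maximal size outside a set of $|\fp|^{1/2+o(1)}$ primes. For an arbitrary congruence subgroup of index $N$ we prove that $\ln|\Phi|=c(q)N+O(N^{\theta+\eps})$, where $\theta=2/3$ for odd $q$ and $\theta=3/4$ for even $q$. Both exponents are optimal.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix a prime power $q$, and put $A=\F_q[T]$, $F=\F_q(T)$ and $F_\infty=\F_q(\!(1/T)\!)$. For a non-zero ideal $\fn$ of $A$ put $|\fn|=|A/\fn|=q^{\deg\fn}$. We write $\G(1)=\GL_2(A)$, and denote by $\G(\fn)$ and $\G_0(\fn)$ the subgroups of matrices that are, respectively, trivial and upper triangular modulo $\fn$.

Let $\G\leq\G(1)$ be a congruence subgroup, that is, a subgroup containing some $\G(\fn)$. The quotient of the Drinfeld half-plane by $\G$ is completed by finitely many cusps to a smooth projective curve $X_\G$ over $F_\infty$. Scalar matrices act trivially, so we always assume that $\G\supseteq\F_q^\times$, and we put $N=[\G(1):\G]$. This paper is about the order of the group $\Phi_\G$ of connected components of the special fibre of the N\'eron model of the Jacobian of $X_\G$. For $\G=\G_0(\fn)$ this group is denoted by $\Phi_{J_0(\fn),\infty}$.

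Papikian \cite[Thm.~1.2]{Pap} proved that, for prime $\fp$ of growing degree,
\begin{equation}\label{eqPap}
\ln|\Phi_{J_0(\fp),\infty}|\sim c(q)|\fp|.
\end{equation}
He remarked that his method extends to other congruence subgroups, with $N$ in place of $|\fp|$. His proof uses the equidistribution of Hecke eigenvalues and gives no error term, and we know of no later improvement. The constant is defined in \cite{Pap} by an integral, which is the one evaluated by McKay \cite{McK} in counting spanning trees of regular graphs. In closed form,
$$
c(q)=\frac{2\ln q}{(q-1)^2(q+1)}-\frac{\ln(1-q^{-2})}{q^2-1}.
$$

\begin{notn}
Constants implied by $O$, $\ll$ and $\asymp$ depend only on $q$, and on $\eps$ when it is present. We write $x\lesssim y$ if $x\ll N^\eps y$ for every $\eps>0$.
\end{notn}

Our first theorem gives the second term of \eqref{eqPap} and describes the remainder.

\begin{thm}\label{thmPrime}
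For a prime $\fp$ of degree $d\geq3$ define $E(\fp)$ by
$$
\ln|\Phi_{J_0(\fp),\infty}|=c(q)|\fp|-\frac{\ln|\fp|}{q-1}+E(\fp).
$$
\begin{enumerate}
\item[(i)] $|E(\fp)|\leq\ln d+O(1)$ for every $\fp$.
\item[(ii)] $|E(\fp)|\leq\ln\ln d+O(1)$ for all but at most $q^{d/2+o(d)}$ primes of degree $d$.
\item[(iii)] $E(\fp)=-\ln\ln d+O(1)$ for at least $q^{d-o(d)}$ primes of degree $d$.
\item[(iv)] As $d\to\infty$ with fixed parity, the distribution of $E(\fp)$ over the primes of degree $d$ converges to a probability measure which is not a point mass.
\end{enumerate}
\end{thm}

Thus the error in \eqref{eqPap} has exact order $\ln|\fp|$, and the order of the group itself is determined up to a factor $O(d)$. By (iv), this order is not asymptotic to any function of $|\fp|$. By (iii), the bound in (ii) is sharp. We expect that (ii) holds without exceptions, but we do not prove this.

Our second theorem treats all congruence subgroups at once, with the best possible exponent. That exponent depends on the parity of $q$.

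\begin{thm}\label{thmAll}
Put $\theta=2/3$ if $q$ is odd, and $\theta=3/4$ if $q$ is even.
\begin{enumerate}
\item[(i)] For every congruence subgroup $\G$ and every $\eps>0$,
$$
\ln|\Phi_\G|=c(q)N+O(N^{\theta+\eps}).
$$
\item[(ii)] For every $q$ there are congruence subgroups with $N\to\infty$ such that
$$
\big|\ln|\Phi_\G|-c(q)N\big|\gg N^\theta.
$$
\item[(iii)] If $\G=\G_0(\fn)$ and $\fn_2^2$ is the largest square dividing $\fn$, then the error term in \textup{(i)} is $O(|\fn_2|N^\eps)$. In particular, it is $O(N^\eps)$ for square-free $\fn$.
\end{enumerate}
\end{thm}

Both theorems start from an exact formula for $|\Phi_\G|$ in terms of the closed geodesics on the quotient of the Bruhat--Tits tree by $\G$ (Theorem \ref{thmExact}). We obtain it by combining the weighted matrix-tree theorem of \cite{Pap} with a determinant formula for the Ihara zeta function. Determinant formulas of this kind are due to Bass \cite{Bass} for finite quotients, and to Nagoshi \cite{Nag} and Deitmar and Kang \cite{DK} for quotients with cusps. For finite graphs, the relation between a special value of the zeta function and the number of spanning trees is classical; see \cite{Has,Bass}. Analogous special values of Selberg zeta functions are estimated in \cite{JK}.

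The exact formula reduces Theorem \ref{thmAll} to sharp bounds for the number of fixed points of a matrix on $\G(1)/\G$. These are proved in Section \ref{secFix}, without any classification of subgroups. Over number fields, bounds for fixed points and cusps of general congruence subgroups appear in \cite{CP,ABB,FL,Zhao}. One of our arguments uses lower bounds for dimensions of representations, an idea of Sarnak and Xue \cite{SX}. The hardest case is that of unipotent matrices in characteristic $2$. There we regard $\SL_2$ as a six-dimensional group over the subfield of squares, and estimate the size of a product set by a Jacobian, in the spirit of Christ \cite{Chr}. Parts (ii)--(iv) of Theorem \ref{thmPrime} are modelled on the theory of the values $L(1,\chi)$; cf.\ \cite{GS}.

\section{Preliminaries}

\subsection{Quotient graphs}\label{ssGraphs}
The facts in this subsection are taken from \cite[II.1]{Ser} and \cite[\S4.1]{Pap}. Let $\sT$ be the Bruhat--Tits tree of $\PGL_2(F_\infty)$ and $X=\G\backslash\sT$. An oriented edge $e$ has origin $o(e)$, terminus $t(e)$ and inverse $\bar e$. The \emph{weight} $w$ of a vertex or edge of $X$ is the order of the stabilizer in $\G/\F_q^\times$ of any of its lifts. At every vertex, $\sum_{o(e)=v}w(v)/w(e)=q+1$.

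A fundamental domain for $\G(1)$ is a half-line $v_0,v_1,\dots$. The stabilizers of its vertices are
$$
G_0=\GL_2(\F_q),\qquad G_i=\left\{\mat ab0d\in\G(1):\deg b\leq i\right\}\quad(i\geq1).
$$
Vertices equivalent to $v_i$ have \emph{type} $i$. A vertex of $\sT$ of type $i\geq1$ has one neighbour of type $i+1$ and $q$ neighbours of type $i-1$.

Let $\fix(\gamma)$ be the number of fixed points of $\gamma\in\G(1)$ on $\G(1)/\G$. The vertices of $X$ of type $i$ correspond to the $G_i$-orbits on $\G(1)/\G$, and the sum of $1/w(v)$ over them is $(q-1)N/|G_i|$. Summation over $i$ gives the first of the following formulas, and Burnside's lemma gives the second:
\begin{gather}
\vol(X):=\sum_v\frac1{w(v)}=\frac{2N}{(q-1)^2(q+1)},\label{eqVol}\\
\sum_{v\text{ of type }i}\Big(1-\frac1{w(v)}\Big)=\frac1{|G_i|}\sum_{\gamma\in G_i,\ \gamma\notin\F_q^\times}\fix(\gamma).\label{eqBurn}
\end{gather}
Note that
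\begin{equation}\label{eqMain}
c(q)N=\Big(\ln q-\frac{q-1}2\ln(1-q^{-2})\Big)\vol(X).
\end{equation}

A \emph{cusp} is a half-line $x_0,x_1,\dots$ in which $x_j$ and the edge $x_jx_{j+1}$ have weight $q^jw(x_0)$. We call a finite connected subgraph $\cG$ with at least two vertices a \emph{core} if $X$ is obtained from it by attaching cusps at distinct vertices $x_0$. If $\G\supseteq\G(\fn)$ and $n\geq\max(1,\deg\fn-1)$, then the vertices of type $\leq n$ span a core $\cG_n$, with at most $(n+1)N$ vertices. We write $V$ for the number of vertices of the chosen core, $h$ for the number of cusps, and $g$ for the rank of $H_1(X,\Z)$, which is the genus of $X_\G$. The core has $V+g-1$ unoriented edges.

The adjacency operator
$$
(\delta f)(v)=\sum_{o(e)=v}\frac{w(v)}{w(e)}f(t(e))
$$
is self-adjoint for the inner product $\langle f,f'\rangle=\sum_vf(v)\overline{f'(v)}/w(v)$. The next result follows from Drinfeld's proof of the Ramanujan--Petersson conjecture.

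\begin{thm}[\cite{Mor}, {\cite[Thm.~4.1]{Pap}}]\label{thmRam}
The spectrum of $\delta$ on $L^2(X)$ is contained in $[-2\sqrt q,2\sqrt q]\cup\{\pm(q+1)\}$.
\end{thm}

\subsection{Component groups}
The Jacobian of $X_\G$ is the quotient of a torus by the lattice $H_1(X,\Z)$. The valuation of the period pairing is $(\varphi,\psi)=\sum_ew(e)\varphi(e)\psi(e)$, with the sum over unoriented edges; see \cite[5.7.1, 7.4.1]{GR}. By \cite[11.5]{SGA}, the discriminant of this pairing is $|\Phi_\G|$.

Let $\cG$ be a core, so that $H_1(\cG,\Z)=H_1(X,\Z)$. Let $\delta'$ be its adjacency operator. Let $C$ be the diagonal matrix with entry $1$ at the vertices where a cusp is attached and $0$ elsewhere. The Laplacian of $\cG$ is $\Delta=q+1-C-\delta'$. Its kernel is spanned by the constant function $\mathbf 1$, and we write $\det'\Delta$ for the product of its non-zero eigenvalues. The weighted matrix-tree theorem \cite[Thm.~3.1]{Pap} then says that
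\begin{equation}\label{eqTree}
|\Phi_\G|=\frac{\det'\Delta}{\vol(\cG)}\,W,\qquad W:=\frac{\prod_ew(e)}{\prod_vw(v)}.
\end{equation}
Here the products are over the unoriented edges and the vertices of $\cG$, and $\vol(\cG)=\sum_{v\in\cG}1/w(v)$.

\subsection{Level and index}
Let $\omega(\fm)$ be the number of primes dividing $\fm$, let $\sigma_0(\fm)$ be the number of its divisors, and let $\varphi(\fm)=|(A/\fm)^\times|$. The quantities $\sigma_0(\fm)$, $|\fm|/\varphi(\fm)$ and $c^{\omega(\fm)}$, for fixed $c$, are $O(|\fm|^\eps)$. A unit of $A/\fm$ has at most $2^{\omega(\fm)}$ square roots if $q$ is odd, and at most $|\fm|^{1/2}$ if $q$ is even. The reduction map $\SL_2(A)\to\SL_2(A/\fm)$ is onto. Put $u(b)=\mat1b01$ and $l(b)=\mat10b1$.

\begin{lem}\label{lemGen}
Let $R$ be a finite quotient of $A$, let $\fa$ be an ideal of $R$, and put $K_\fa=\ker(\SL_2(R)\to\SL_2(R/\fa))$. The conjugates of $u(\fa)$ generate $K_\fa$. The group generated by $u(\fa)$ and $l(\fa)$ contains $K_{\fa^2}$.
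\end{lem}
\begin{proof}
We may assume that $R$ is local. Elementary matrices generate $\SL_2(R)$, so we may also assume that $\fa\neq R$. An element of $K_\fa$ with upper left entry $a$ then lies in $l(\fa)\diag(a,a^{-1})u(\fa)$. To obtain the required diagonal matrices, apply this to the conjugate $\mat{1-b}b{-b}{1+b}$ of $u(b)$, and to $u(b)l(c)$, whose upper left entry is $1+bc$.
\end{proof}

Inequalities between level and index are discussed in \cite{MS}. We need a polynomial one that holds in every characteristic.

\begin{lem}\label{lemLevel}
$\G$ contains $\G(\fn)$ for some $\fn\neq A$ with $|\fn|\ll N^{24}$.
\end{lem}
\begin{proof}
Suppose $\G\supseteq\G(\fn_0)$. At most $N$ characters $\psi$ of $u(A)\cong A$ occur in $\C[\G(1)/\G]$. They are permuted by $\psi(x)\mapsto\psi(a^2x)$ for $a\in(A/\fn_0)^\times$. If $\psi$ has conductor $\ff$, meaning the largest ideal in its kernel, then its orbit has as many elements as there are squares in $(A/\ff)^\times$. This number is $\gg|\ff|^{1/3}$, so $|\ff|\ll N^3$.

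Every character of $A/\{b:u(b)\in\G\}$ occurs. Let $\fm$ be the least common multiple of the conductors of these characters, so that $u(\fm)\subset\G$. For a prime $\fl\mid\fm$, the characters whose conductor has smaller $\fl$-adic valuation than $\fm$ form a proper subgroup. Hence the mean of $\deg\ff$ is at least $\frac12\deg\fm$, and $|\fm|\ll N^6$. Similarly $l(\fm')\subset\G$ with $|\fm'|\ll N^6$. Take $\fn=T(\fm\fm')^2$ and apply Lemma \ref{lemGen} to $R=A/\fn\fn_0$.
\end{proof}

\section{Closed geodesics}

\subsection{The zeta function}
For oriented edges of $\sT$, write $e\to e'$ if $t(e)=o(e')$ and $e'\neq\bar e$. Write $e\to_me'$ if $e'$ is reached from $e$ in $m$ such steps. The operator $(Bf)(e)=\sum_{e\to e'}f(e')$ descends to $X$, where it is given by
\begin{equation}\label{eqB}
(Bf)(e)=\sum_{o(e')=t(e)}\frac{w(o(e'))}{w(e')}f(e')-f(\bar e).
\end{equation}
Let $P_m(\G)$ be the sum of the diagonal entries of $B^m$ on $X$, and put
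$$
Z_\G(u)=\exp\sum_{m\geq1}P_m(\G)\frac{u^m}m.
$$
For $k\geq1$ let $\cB_k$ be the set of $\gamma\in\G(1)$ whose entries have degree at most $k$ and whose trace has degree exactly $k$. The off-diagonal entries of such a matrix are both non-zero, since a triangular element of $\G(1)$ has constant trace.

\begin{lem}\label{lemGeod}
We have $P_m(\G)=0$ for odd $m$. There is a measure $\nu_k$ on $\cB_k$, independent of $\G$ and giving each point mass at most $kq^{-2k}$, such that
$$
P_{2k}(\G)=2q^{2k}\int\fix(\gamma)\,d\nu_k(\gamma).
$$
The paths which contribute to $P_m(\G)$ only visit vertices of type $\leq m$.
\end{lem}
\begin{proof}
The diagonal entry of $B^m$ at the image of an edge $e$ of $\sT$ is $|\{\gamma\in\G:e\to_m\gamma e\}|/|\G_e|$. So $P_m(\G)$ counts the $\G$-orbits of such pairs $(e,\gamma)$, each weighted by the inverse of the order of its stabilizer. Equivalently, it counts in the same way the $\G(1)$-orbits of triples $(e,\gamma,x)$, where $\gamma\in\G(1)$, $e\to_m\gamma e$, and $x\in\G(1)/\G$ is fixed by $\gamma$. Therefore
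$$
P_m(\G)=\sum_{(e,\gamma)\bmod\G(1)}\frac{\fix(\gamma)}{|\mathrm{Stab}(e,\gamma)|}.
$$
The relation $e\to_m\gamma e$ says that $\gamma$ is hyperbolic with translation length $m$, and that $e$ is a positively directed edge of its axis. Each conjugacy class thus accounts for at most $m$ terms, and $m=2\deg\Tr\gamma=:2k$.

A vertex of least type on the axis has two neighbours of larger type, so its type is $0$. This proves the last assertion. After conjugation, $v_0$ lies on the axis. The distance from $v_0$ to $\gamma v_0$ is twice the largest degree of an entry of $\gamma$, so $\gamma\in\cB_k$. Choosing one such representative in each class defines $\nu_k$.
\end{proof}

The next formula is an explicit form of the Ihara formula of \cite[\S5]{DK}. We include the short proof.

\begin{prop}\label{propDet}
For a core $\cG$, put $M(u)=1-u\delta'+qu^2(1-C)$. Then
$$
Z_\G(u)^{-1}=(1-u^2)^{g-1}\Big(\frac{1-u^2}{1-qu^2}\Big)^h\det M(u).
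$$
\end{prop}
\begin{proof}
Let $X_r$ consist of $\cG$ and the first $r$ edges of every cusp. Let $B_r$ be the operator \eqref{eqB} on $X_r$. Then $B_r=\mathsf T\mathsf S-\mathsf J$, where
$$
(\mathsf Sf)(v)=\sum_{o(e)=v}\frac{w(v)}{w(e)}f(e),\qquad(\mathsf Tf)(e)=f(t(e)),\qquad(\mathsf Jf)(e)=f(\bar e).
$$
Here $\mathsf{ST}=\delta_r$ is the adjacency operator of $X_r$, and $\mathsf{SJT}=D_r$ is the diagonal matrix of weighted degrees. Since $(1+u\mathsf J)^{-1}=(1-u\mathsf J)/(1-u^2)$, we obtain Bass's formula
\begin{align*}
\det(1-uB_r)&=\det(1+u\mathsf J)\det\big(1-u\mathsf S(1+u\mathsf J)^{-1}\mathsf T\big)\\
&=(1-u^2)^{g-1}\det\big(1-u\delta_r+u^2(D_r-1)\big).
\end{align*}
In the last matrix, the vertices $x_1,\dots,x_r$ of a cusp give a tridiagonal block. Its determinant $\beta_r$ satisfies
$$
\beta_0=1,\qquad\beta_1=1+(q-1)u^2,\qquad\beta_r=(1+qu^2)\beta_{r-1}-qu^2\beta_{r-2}.
$$
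Hence $\beta_r\to(1-u^2)/(1-qu^2)$ as formal power series. Eliminating this block adds $-qu^2\beta_{r-1}/\beta_r$ to the diagonal entry at $x_0$, and this correction tends to $-qu^2$. Finally, $\det(1-uB_r)\to Z_\G(u)^{-1}$ by Lemma \ref{lemGeod}.
\end{proof}

For $\G(1)$ and its core $\cG_1$ we have $g=0$, $h=1$ and $\det M(u)=1-q^2u^2$. Thus $Z_{\G(1)}(u)=(1-qu^2)/(1-q^2u^2)$, and $\nu_k$ has total mass $1-q^{-k}$. Define
\begin{equation}\label{eqL}
a_k(\G)=\int(\fix(\gamma)-1)\,d\nu_k(\gamma),\qquad L(\G)=\sum_{k\geq1}\frac{a_k(\G)}k.
\end{equation}

\subsection{An exact formula}

\begin{thm}\label{thmExact}
For any core $\cG$ we have
\begin{equation}\label{eqTail}
a_k(\G)=O(Vq^{-k})
\end{equation}
and
$$
|\Phi_\G|=\frac{q(q+1)}N\cdot\frac{q^V\,W}{(1-q^{-2})^{g-1}(1+q^{-1})^h}\cdot e^{-L(\G)}.
$$
\end{thm}
\begin{proof}
We have $M(1/q)=\Delta/q$ and $M'(1/q)\mathbf1=-(q-1+C)\mathbf1$. Along a cusp, $(q-1)\sum_{j\geq1}1/w(x_j)=1/w(x_0)$. Therefore $\langle M'(1/q)\mathbf1,\mathbf1\rangle=-(q-1)\vol(X)$. Differentiating $\det M$ in an orthonormal eigenbasis of $\Delta$, and then using \eqref{eqVol} and \eqref{eqTree}, we find
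\begin{equation}\label{eqRes}
\lim_{u\to1/q}\frac{\det M(u)}{1-qu}=q^{-V}\,{\det}'\Delta\,\frac{(q-1)\vol(X)}{\vol(\cG)}=\frac{2N}{q^2-1}\cdot\frac{|\Phi_\G|}{q^VW}.
\end{equation}
In particular $1/q$ is a simple zero of $\det M$. So is $-1/q$, because $Z_\G$ is even.

Suppose that $0<|u|<q^{-1/2}$ and $M(u)f=0$ with $f\neq0$. Extend $f$ to the cusps by $f(x_j)=(qu)^jf(x_0)$. Then $f\in L^2(X)$ and $\delta f=(qu+u^{-1})f$. This eigenvalue is not in $[-2\sqrt q,2\sqrt q]$, so $u=\pm1/q$ by Theorem \ref{thmRam}. It follows that the rational function
$$
Z_\G(u)/Z_{\G(1)}(u)=\exp\sum_{k\geq1}a_k(\G)\frac{(qu)^{2k}}k
$$
has no zeros or poles in $|u|<q^{-1/2}$. It has $O(V)$ zeros and poles in all, which gives \eqref{eqTail}. Its value at $1/q$ is $e^{L(\G)}$, so
$$
\lim_{u\to1/q}\frac{Z_\G(u)^{-1}}{1-qu}=\frac{2q}{q-1}\,e^{-L(\G)}.
$$
Now compare with Proposition \ref{propDet} and \eqref{eqRes}.
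\end{proof}

\begin{example}
Let $\G=\G_0(\fp)$ with $\fp$ prime of degree $3$. The graph is drawn in \cite[\S3.3]{Pap}. It has a core with $V=4$, $g=q$, $h=2$ and $W=1/(q-1)$. One finds $\det M(u)=(1-q^2u^2)(1+u^2+u^4)$, so
$$
e^{-L(\G)}=\frac{(1-q^{-2})^{q+1}(1+q^{-2}+q^{-4})}{1-q^{-1}}.
$$
The theorem gives $|\Phi_\G|=q^2+q+1$. This is the discriminant of $q$ edges of weight $1$ in parallel with a path of total weight $q+1$, as it should be.
\end{example}

\section{Fixed points}\label{secFix}

Fix $\fn$ as in Lemma \ref{lemLevel}, and put $R=A/\fn$, $\omega=\omega(\fn)$ and $\sigma_0=\sigma_0(\fn)$. Then $\deg\fn$, $\sigma_0$ and $c^\omega$, for fixed $c$, are all $\lesssim1$. For $x$ in $A$ or in $R$, let $[x]=|(x,\fn)|$. This is the order of the annihilator of $x$ in $R$.

\subsection{Arbitrary matrices}
For $\gamma\in\G(1)$, let $\fr$ be the largest divisor of $\fn$ modulo which $\gamma$ is scalar. Put $\ft=(\Tr\gamma,\fn)$ if $q$ is even, and $\ft=A$ if $q$ is odd. For even $q$ we have $\fr\mid\ft$.

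\begin{prop}\label{propGeneral}
If $q$ is odd, then $\fix(\gamma)\lesssim|\fr|^{4/3}N^{2/3}$. If $q$ is even, then $\fix(\gamma)\lesssim|\fr|^{1/3}|\ft|^{4/3}N^{2/3}$.
\end{prop}
\begin{proof}
The image $G$ of $\G(1)$ in $\widetilde G=\GL_2(R)$ is a normal subgroup of order $(q-1)|\SL_2(R)|$. Let $\phi(\gamma)$ be the mean of $\fix$ over the $\widetilde G$-conjugates of $\gamma$. Let $Z$ be the centralizer of $\gamma$ in $\widetilde G$. Conjugation by $\SL_2(R)Z$ preserves $\fix(\gamma)$, so
$$
\fix(\gamma)\leq[R^\times:\det Z]\,\phi(\gamma).
$$
The group $\det Z$ contains the squares, so its index is at most $2^\omega$ if $q$ is odd.

We claim that the index is at most $|\ft|/|\fr|$ if $q$ is even. This is a local statement. Let $\cO$ be the completion of $A$ at a prime of norm $Q$ with uniformizer $\pi$, and let $n$, $r$, $r+j$ be the exponents of that prime in $\fn$, $\fr$, $\ft$. Write $\gamma=a+\pi^rY$ with $a$ scalar and $Y$ integral. If $r+j=n$, then $Z$ contains all invertible matrices congruent to $1$ modulo $\pi^j$, and the index is at most $Q^j$. Otherwise $y=\Tr Y$ has valuation $j$. By Hensel's lemma,
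$$
\det(1+xyY)=1+y^2(x+x^2\det Y),\qquad x\in\pi\cO,
$$
takes every value in $1+\pi^{2j+1}\cO$. The squares have index $Q^j$ in $(\cO/\pi^{2j+1})^\times$, which proves the claim.

It remains to show that $\phi(\gamma)\lesssim|\fr|^{4/3}|\ft|^{1/3}N^{2/3}$. Inducing the character $\fix$ from $G$ to $\widetilde G$ shows that $\phi=\sum_\rho m_\rho\chi_\rho$ on $G$. Here $\rho$ runs over the irreducible representations of $\widetilde G$, the $m_\rho$ are non-negative real numbers, and $\sum m_\rho\dim\rho=N$. The \emph{level} of $\rho$ is the least divisor $\fm$ of $\fn$ such that $\rho$ is trivial on $K_\fm$. Let $\phi_\fm$ be the part of the sum of level $\fm$. We bound it in two ways.

Over a local ring, a $2\times2$ matrix $Y$ which is not scalar modulo the maximal ideal has commutant spanned by $1$ and $Y$. Hence the centralizer of $\gamma$ in $\GL_2(A/\fm)$ has order $z_\fm\leq|\fm|^2|\fr|^2$. The sum $\sum_{\fd\mid\fm}\phi_\fd(\gamma)$ is the mean of $\phi$ over $\gamma K_\fm$. This is the mean of $\fix$ over the union of the $\widetilde G$-conjugates of that coset, and there are at least $|\GL_2(A/\fm)|/z_\fm$ such conjugates. Since $\fix$ is non-negative with mean $1$ on $G$,
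$$
0\leq\sum_{\fd\mid\fm}\phi_\fd(\gamma)\leq\frac{(q-1)z_\fm}{\varphi(\fm)}.
$$
M\"obius inversion gives
\begin{equation}\label{eqLow}
|\phi_\fm(\gamma)|\lesssim|\fm||\fr|^2.
\end{equation}

Now let $\rho$ have level $\fm$. It is a tensor product of local representations. By Lemma \ref{lemGen}, applied to each factor, its restriction to $u(R)$ contains a character of conductor $\fm$. This character has $\varphi(\fm)$ conjugates under the diagonal matrices, so $\dim\rho\geq\varphi(\fm)$.

The kernel of $\widetilde G\to\GL_2(A/\fm)$ is central modulo $K_\fm$, so it acts by scalars. Thus $|\chi_\rho|^2$ is a class function of mean $1$ on $\GL_2(A/\fm)/(A/\fm)^\times$. Its value at $\gamma$ is at most the order of the centralizer of $\gamma$ in that group. If $\gamma$ is conjugate to $x\gamma$ with $x$ scalar, then $x^2=1$ and $(x-1)\Tr\gamma=0$. These equations have $\lesssim|\ft|$ solutions. Hence $|\chi_\rho(\gamma)|^2\lesssim|\fm||\fr|^2|\ft|$, and
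\begin{equation}\label{eqHigh}
|\phi_\fm(\gamma)|\lesssim N|\fm|^{-1/2}|\fr||\ft|^{1/2}.
\end{equation}
Take the geometric mean of \eqref{eqLow} and \eqref{eqHigh} with exponents $1/3$ and $2/3$, and sum over $\fm\mid\fn$.
\end{proof}

\subsection{Unipotent matrices}
The group $\SL_2(A)$ has at most $q-1$ orbits on $\G(1)/\G$, all of the same size. Each has the form $\SL_2(R)/H$, where $H$ has index $\asymp N$. In the rest of this section it suffices to consider one such orbit.

For $v,x\in R^2$ put $\{v,x\}=\det(v,x)$. For unimodular $v$ let $u_v(b)$ be the map $x\mapsto x+b\{v,x\}v$. These maps are the conjugates of $u(b)$, and $\gamma u_v(b)\gamma^{-1}=u_{\gamma v}(b)$ for $\gamma\in\SL_2(R)$. So the proportion $p_b$ of points of $\SL_2(R)/H$ fixed by $u(b)$ equals the proportion of unimodular $v$ with $u_v(b)\in H$.

\begin{prop}\label{propCusps}
For every $q$, the number of cusps satisfies $h\lesssim N^{2/3}$. If $q$ is odd, then $\fix(u(b))\lesssim[b]N^{2/3}$ for all $b\in A$.
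\end{prop}
\begin{proof}
Put $W_v=\{b\in R:u_v(b)\in H\}$ and $f(v)=|W_v|/|R|$. Let $\bar f$ be the mean of $f$ over the unimodular vectors. We claim that
\begin{equation}\label{eqfbar}
\bar f\lesssim N^{-1/3}.
\end{equation}
For unimodular $v'$ and $\fd\mid\fn$, the proportion of unimodular $v$ with $\fd\mid\{v,v'\}$ is at most $1/|\fd|$. So the mean of $[\{v,v'\}]$ over $v$ is at most $\sigma_0$.

Draw $v_1,v_2,v_3$ independently with density $f/\bar f$, and write $u_i=u_{v_i}(b_i)$. Each of the three quantities
$$
\frac{[\{v_1,v_2\}]}{f(v_2)},\qquad\frac{[\{v_2,v_3\}]}{f(v_3)},\qquad\frac1{|W_{v_2}|}\sum_{b_2\in W_{v_2}}\frac{[\{v_1,u_2v_3\}]}{f(v_1)}
$$
has expectation at most $\sigma_0/\bar f$. Fix a triple for which all three are at most $4\sigma_0/\bar f$. For at least half of the $b_2\in W_{v_2}$ we then have $[\{v_1,u_2v_3\}]\leq8\sigma_0f(v_1)/\bar f$.

Consider the products $\gamma=u_1u_2u_3\in H$ with such $b_2$, and with arbitrary $b_1\in W_{v_1}$ and $b_3\in W_{v_3}$. They satisfy
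$$
\{v_1,\gamma v_3\}=\{v_1,v_3\}+b_2\{v_1,v_2\}\{v_2,v_3\},\qquad\gamma v_3=u_2v_3+b_1\{v_1,u_2v_3\}v_1.
$$
Given $\gamma$, the first equation leaves at most $[\{v_1,v_2\}][\{v_2,v_3\}]$ values of $b_2$. The second then leaves at most $[\{v_1,u_2v_3\}]$ values of $b_1$, and $b_3$ is determined. So each $\gamma$ arises at most $128(\sigma_0/\bar f)^3\prod f(v_i)$ times, out of at least $\frac12|R|^3\prod f(v_i)$ products. Hence $|H|\geq|R|^3\bar f^3/(256\sigma_0^3)$. As $|\SL_2(R)|\leq|R|^3$, this proves \eqref{eqfbar}.

By Burnside's lemma, $u(R)$ has $[\SL_2(R):H]\bar f$ orbits on $\SL_2(R)/H$. Since $h$ is at most the number of $u(A)$-orbits on $\G(1)/\G$, the first assertion follows.

For a unit $a$ we have $u_{av}(b)=u_v(a^2b)$. Thus $p_b$ is the probability that $a^2b\in W_v$, for uniformly random $a$ and $v$. If $q$ is odd, the fibres of $a\mapsto a^2b$ have at most $2^\omega[b]$ elements. So $p_b\leq2^\omega[b]\bar f|R|/|R^\times|\lesssim[b]N^{-1/3}$.
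\end{proof}

\subsection{Unipotent matrices in characteristic two}
In this subsection $q$ is even. We prove the following bound.

\begin{prop}\label{propTwo}
For all $b\in A$ we have $\fix(u(b))\lesssim[b]N^{3/4}$.
\end{prop}

Let $\cO$ and $\cK$ be the products of the completions of $A$ and $F$ at the primes dividing $\fn$. Let $\cO_0$ and $\cK_0$ be their subrings of squares. Then $\cO=\cO_0\oplus\cO_0T$. Define $\partial:\cK\to\cK_0$ by $\partial(x_0+x_1T)=x_1$ for $x_0,x_1\in\cK_0$.

Normalize Haar measures so that $\cO$ and $\cO_0$ have volume $1$. Let $\|x\|=\prod_{\fl\mid\fn}\|x\|_\fl$ be the product of the normalized absolute values. Multiplication by $x\in\cK$ scales volumes in $\cK$ by $\|x\|$, and multiplication by $x\in\cK_0$ scales volumes in $\cK_0$ by $\|x\|^{1/2}$. We regard $\SL_2(\cK)$ as a product of six-dimensional analytic groups over the factors of $\cK_0$. We normalize its Haar measure by the lattice $\mathfrak{sl}_2(\cO)$, so that $\SL_2(\cO)$ has volume $\prod_\fl(1-|\fl|^{-2})\leq1$.

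Replace $H$ by its preimage in $\SL_2(\cO)$. Replace $b$ by a congruent element of $\cO$ with $\|b\|=[b]^{-1}$. For $z\in\cK_0$ and $s\in\cK$ put
$$
Y(s)=\begin{pmatrix}s&1\\s^2&s\end{pmatrix},\qquad\gamma(z,s)=1+bzY(s).
$$
Then $u_v(b)=\gamma(a^2,s)$ for $v=(a,as)$.

Choose a uniformizer $\pi$ at each prime dividing $\fn$. Let $\Theta\subset\cO$ be the set of elements each of whose components has the form $\pi^e\tau_0$, with $e\in\{0,1\}$ and $\tau_0\in\{1,T,1+T\}$. Thus $|\Theta|\leq6^\omega$. Given $\tau\in\Theta$ and $s_1,s_2,s_3\in\cK$, consider
\begin{equation}\label{eqPsi}
\cK_0^6\to\SL_2(\cK),\qquad(z_i,y_i)_{i=1}^3\mapsto\prod_{i=1}^3\gamma(z_i,s_i+\tau y_i).
\end{equation}
Let $J_\tau=J_\tau(z_1,z_2,z_3,s_1,s_2,s_3)$ be the factor by which its differential at $y_1=y_2=y_3=0$ scales volumes. Finally, put $s_{ij}=s_i+s_j$ and
$$
\alpha=s_{13}+bz_2s_{12}s_{23},\qquad\beta=z_1z_2s_{12}^2+z_2z_3s_{23}^2+z_1z_3s_{13}\alpha.
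$$

\begin{lem}\label{lemJac}
Let $z_i\in\cO_0$ and $s_i\in\cO$. Suppose that $z_1$ and $z_3$ are units, and that $\|\alpha\|_\fl\geq\|s_{13}\|_\fl$ and $\|\beta\|_\fl\geq\|s_{13}\|_\fl^2$ for every $\fl\mid\fn$. Then for some $\tau\in\Theta$,
$$
J_\tau\geq\|b\|^4\,\|z_2\|^{1/2}\,\|s_{13}\|\prod_{i<j}\|\partial(\tau s_{ij})\|^{1/2}.
$$
\end{lem}
\begin{proof}
We may work at a single prime, of norm $Q$, and assume that all $s_{ij}\neq0$. In characteristic $2$ we have $Y(s)^2=0$ and $dY(s)=I\,ds$. Hence, for $\gamma=\gamma(z,s)$,
$$
\gamma^{-1}d\gamma=d\gamma\,\gamma^{-1}=bY(s)\,dz+bz\big(I+bzY(s)\big)\,ds.
$$
Put $\gamma_i=\gamma(z_i,s_i)$, $Y_1=Y(s_1)$, $Y_2=Y(s_2)$ and $Y_3=\gamma_2Y(s_3)\gamma_2^{-1}$. Translate \eqref{eqPsi} by $\gamma_1^{-1}$ on the left and by $(\gamma_2\gamma_3)^{-1}$ on the right. Its six partial derivatives become
$$
bY_i\quad\text{and}\quad b\tau z_i(I+bz_iY_i),\qquad i=1,2,3.
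$$

Each $Y_i$ has the form $\mat{xy}{x^2}{y^2}{xy}$. The three vectors $(x,y)$ are $(1,s_1)$, $(1,s_2)$ and $\gamma_2(1,s_3)$. Their determinants for the pairs $12$, $23$, $13$ are $s_{12}$, $s_{23}$, $\alpha$. By Vandermonde's formula and Cramer's rule, in the standard coordinates on $\mathfrak{sl}_2$,
$$
D:=\det(Y_1,Y_2,Y_3)=s_{12}s_{23}\alpha,\qquad I=\sum_j\kappa_jY_j,\quad(\kappa_1,\kappa_2,\kappa_3)=\frac{(s_{23}^2,\alpha^2,s_{12}^2)}D.
$$
The $Y_j$ and $TY_j$ form a $\cK_0$-basis of $\mathfrak{sl}_2(\cK)$, and they span an $\cO_0$-lattice of volume $\|D\|$. The coefficient of $TY_j$ in $\tau z_i(I+bz_iY_i)$ is $z_i\big(\partial(\tau\kappa_j)+\delta_{ij}z_i\partial(\tau b)\big)$. This $3\times3$ matrix is the sum of a matrix of rank at most one and a diagonal matrix. Its determinant is $z_1z_2z_3\,\partial(\tau b)^2\,\partial(\tau\xi)$, where
$$
\xi=bz_1z_2z_3+\kappa_1z_2z_3+\kappa_2z_1z_3+\kappa_3z_1z_2=\beta/D.
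$$
The common factor $b$ in the six derivatives contributes $\|b\|^3$. Since $D^2\in\cK_0$, we obtain
\begin{equation}\label{eqJ}
J_\tau=\|b\|^3\,\|z_2\|^{1/2}\,\|\partial(\tau b)\|\,\|\partial(\tau D\beta)\|^{1/2}.
\end{equation}

It remains to choose $\tau$. Put $\varrho(x)=Q^{-\lfloor\mathrm{ord}(x)/2\rfloor}$. This is a non-decreasing function of $\|x\|$, and $\varrho(x)\geq\|x\|^{1/2}$. Also $\varrho(xy)=\varrho(x)\varrho(y)$ if $y$ has even valuation. For $x=x_0+x_1T$ and $\tau_0=1,T,1+T$, the values of $\partial(\tau_0x)$ are $x_1$, $x_0$, $x_0+x_1$. Hence
$$
\|\partial(\tau_0x)\|^{1/2}\leq\varrho(x),
$$
with equality for at least two of the three values of $\tau_0$.

Choose $e\in\{0,1\}$ so that at most one of the three $\pi^es_{ij}$ has odd valuation. Choose $\tau_0$ giving equality for both $x=\pi^eb$ and $x=\pi^eD\beta$, and put $\tau=\pi^e\tau_0$. Then $\|\partial(\tau b)\|\geq Q^{-e}\|b\|$. By the hypotheses on $\alpha$ and $\beta$,
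\begin{align*}
\|\partial(\tau D\beta)\|^{1/2}&\geq\varrho(\pi^es_{12}s_{23}s_{13}^3)=Q^e\|s_{13}\|\prod_{i<j}\varrho(\pi^es_{ij})\\
&\geq Q^e\|s_{13}\|\prod_{i<j}\|\partial(\tau s_{ij})\|^{1/2}.
\end{align*}
Substitute these two bounds into \eqref{eqJ}.
\end{proof}

\begin{lem}\label{lemSpread}
There is $\eta\gtrsim1$ with the following property. Let $x$ be a random element of $\cO$ with density $p\leq|\fn|^3$, and let $x'\in\cO$ be fixed. Then $p(x)\|x-x'\|\geq\eta$ outside an event of probability at most $1000^{-\omega}$. The same holds for $\cO_0$, with $\|\cdot\|^{1/2}$ in place of $\|\cdot\|$.
\end{lem}
\begin{proof}
For $0<\eta\leq1$ and $0<\eps<1/2$, the probability of failure is at most
$$
\int_\cO\min\big(|\fn|^3,\eta\|x\|^{-1}\big)\,dx\leq\eta^{1-\eps}|\fn|^{3\eps}\int_\cO\|x\|^{\eps-1}dx\leq\eta^{1/2}|\fn|^{3\eps}(1-2^{-\eps})^{-\omega}.
$$
So it is $\lesssim\eta^{1/2}$, uniformly in $\eta$, and the first assertion follows. The second follows from the measure-preserving isomorphism $\cO\to\cO_0$, $x\mapsto x^2$.
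\end{proof}

\begin{proof}[Proof of Proposition \ref{propTwo}]
We must show that $p_b\lesssim\|b\|^{-1}N^{-1/4}$, and we may assume that $p_b>0$. A fixed $u_v(b)$ lies in a proportion $p_b$ of the conjugates of $H$. After conjugating $H$, we may therefore assume that $\gamma(a^2,s)\in H$ for a proportion at least $p_b$ of the pairs $(a,s)\in\cO^\times\times\cO$.

For $s\in\cO$ let $\Lambda_s=\{z\in\cO_0:\gamma(z,s)\in H\}$. This is an additive group which depends only on $s$ modulo $\fn$. Its index in $\cO_0$ is a power of $2$ not exceeding $|\fn|$, so the index takes $\lesssim1$ values. By the pigeonhole principle there is a union $S$ of residue classes modulo $\fn$, of volume $\sigma$, such that the groups $\Lambda_s$ with $s\in S$ all contain a unit, all have the same volume $\lambda$, and
$$
\lambda\sigma\gtrsim p_b.
$$
Choose three independent uniformly distributed points $(z_i,s_i)$ of the set $\{(z,s):s\in S,\ z\in\Lambda_s\}$.

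Fix $\tau\in\Theta$. The formula $s=\tau y+\ell T/\tau$ defines coordinates $(y,\ell)\in\cK_0^2$ on $\cK$, with $\ell=\partial(\tau s)$ and $ds=dy\,d\ell$. Let $f_\tau$ be the density of $\ell_i=\partial(\tau s_i)$ on $\cO_0$. It satisfies $f_\tau\leq\|\tau\|^{-1}\sigma^{-1}\leq|\fn|^3$. Conditionally on $\ell_1,\ell_2,\ell_3$, the point $(z_i,y_i)_{i=1}^3$ is uniformly distributed on a set of volume $(\lambda\sigma)^3\prod_if_\tau(\ell_i)$. The map $\prod_i\gamma(z_i,s_i)$ sends this set into $H$.

At each prime this map is polynomial of bounded degree over the field of squares. By B\'ezout's theorem, each fibre contains at most $c^\omega$ points with non-zero Jacobian, where $c$ is an absolute constant. The change of variables formula bounds the integral of $J_\tau$ over our set by $c^\omega\vol(H)$. Averaging over the $\ell_i$ and summing over $\tau$, we get
\begin{equation}\label{eqUpper}
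(\lambda\sigma)^3\ \mathbb E\Big[\sum_{\tau\in\Theta}J_\tau\prod_{i=1}^3f_\tau(\partial(\tau s_i))\Big]\lesssim\frac1N.
\end{equation}

We now bound the expectation from below. If $r$ affine subspaces of a finite $\F_2$-vector space miss a common point, then their complement has density at least $2^{-r}$. Indeed, each is disjoint from some affine hyperplane through that point. We apply this to finite quotients of the groups $\Lambda_{s_i}$, with the $s_i$ fixed.

First, each of $z_1$ and $z_3$ is a unit with probability at least $2^{-\omega}$. Fix such $z_1$ and $z_3$. Then $\alpha$ and $\beta$ are affine functions of $z_2$. Each of the $2\omega$ inequalities in Lemma \ref{lemJac} holds at $z_2=0$, and the set where it fails is empty or a coset of an open subgroup. So all the hypotheses of that lemma hold with probability at least $16^{-\omega}$.

By Lemma \ref{lemSpread}, the inequalities
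$$
\|s_{13}\|\geq\eta\sigma,\qquad\|z_2\|^{1/2}\geq\eta\lambda,\qquad f_\tau(\partial(\tau s_i))\,\|\partial(\tau s_{ij})\|^{1/2}\geq\eta
$$
hold for all $\tau\in\Theta$ and $(i,j)=(1,2),(2,3),(3,1)$, outside an event of probability at most $5\cdot6^\omega\cdot1000^{-\omega}\leq\frac12\cdot16^{-\omega}$. By Lemma \ref{lemJac}, the expectation in \eqref{eqUpper} is therefore at least $\frac12\cdot16^{-\omega}\eta^5\|b\|^4\lambda\sigma$. Hence $(\|b\|\lambda\sigma)^4\lesssim1/N$, as required.
\end{proof}

\section{Drinfeld modular curves: proofs of the main theorems}

\subsection{Arbitrary congruence subgroups}

\begin{proof}[Proof of Theorem \ref{thmAll} \textup{(i)}]
Keep the notation of Section \ref{secFix}, and use the core $\cG_n$ with $n=\deg\fn$. Let $U$ be the number of its vertices of weight greater than $1$. The $h$ vertices of type $n$ are among them, because $G_n\cap\G(\fn)\neq1$. A vertex of weight $1$ lies on $q+1$ edges of the core, all of weight $1$. Hence
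$$
V=\vol(X)+O(U),\qquad g-1=\frac{q-1}2V+O(U),\qquad\ln W=O(nU).
$$
By Theorem \ref{thmExact} and \eqref{eqMain},
\begin{equation}\label{eqReduce}
\big|\ln|\Phi_\G|-c(q)N\big|\lesssim U+|L(\G)|.
\end{equation}

The number $U$ is at most twice the sum of \eqref{eqBurn} over $0\leq i\leq n$. Let $\gamma\in G_i$ be non-scalar. If its eigenvalues are distinct, then $\disc\gamma:=(\Tr\gamma)^2-4\det\gamma$ lies in $\F_q^\times$. In that case $\fr=\ft=A$, and $\fix(\gamma)\lesssim N^{2/3}$ by Proposition \ref{propGeneral}. The other $\gamma$ are conjugate to scalar multiples of matrices $u(b)$ with $b\neq0$ and $\deg b\leq i$, each $b$ being used $O(1)$ times. The sum of $[b]$ over these $b$ is at most $\sigma_0q^{i+1}$. Propositions \ref{propCusps} and \ref{propTwo} now give $U\lesssim N^\theta$.

Since $V\ll N^2$, the terms of $L(\G)$ with $q^k>N^2$ contribute $O(1)$, by \eqref{eqTail}. By Lemma \ref{lemGeod}, it remains to prove that
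\begin{equation}\label{eqBall}
\sum_{\gamma\in\cB_k}\fix(\gamma)\lesssim q^{2k}N^\theta\qquad\text{for }q^k\leq N^2.
\end{equation}
There are $\lesssim1$ possible pairs $(\fr,\ft)$. We count the $\gamma=\mat abcd\in\cB_k$ with a given pair. As $b$ and $\Tr\gamma$ are non-zero, $\fr$ and $\ft$ have degree at most $k$. Given $a$, $d$ and $\det\gamma$, the product $bc\neq0$ is known, so there are $\lesssim1$ choices of $(b,c)$. Moreover $a^2\equiv\det\gamma$ and $d\equiv a$ modulo $\fr$, and $\ft\mid a+d$. The number of $\gamma$ is therefore
\begin{equation}\label{eqCount}
\lesssim q^{2k}|\fr|^{-2}\quad(q\text{ odd}),\qquad\lesssim q^{2k}|\fr|^{-1/2}|\ft|^{-1}\quad(q\text{ even}).
\end{equation}
For odd $q$, Proposition \ref{propGeneral} gives \eqref{eqBall} at once. For even $q$ it gives
$$
\fix(\gamma)\leq N^{1/4}\fix(\gamma)^{3/4}\lesssim|\fr|^{1/4}|\ft|N^{3/4},
$$
and \eqref{eqBall} follows again.
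\end{proof}

\begin{proof}[Proof of Theorem \ref{thmAll} \textup{(iii)}]
We may assume that $\fn\neq A$. Since $|\fn|\leq N$, the preceding proof applies with this $\fn$. For $\gamma=\mat abcd$, the number $\fix(\gamma)$ counts the zeros on $\mathbb P^1(A/\fn)$ of the form $cx^2+(d-a)xy-by^2$, whose content modulo $\fn$ is $\fr$.

A primitive form which has a zero modulo a prime power $\fl^j$ factors modulo $\fl^j$ into two primitive linear forms. At any zero one of these vanishes modulo $\fl^{\lceil j/2\rceil}$. So there are at most $2|\fl|^{\lfloor j/2\rfloor}$ zeros. Dividing out the content, we get $\fix(\gamma)\leq2^\omega|\fr||\fn_2|$.

The mean of $|\fr|$ over the non-scalar elements of $G_i$ is $\lesssim1$, as we saw above. By \eqref{eqCount}, $\sum_{\cB_k}|\fr|\lesssim q^{2k}$ for $q^k\leq N^2$. So the right side of \eqref{eqReduce} is $\lesssim|\fn_2|$.
\end{proof}

\subsection{Optimality}

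\begin{proof}[Proof of Theorem \ref{thmAll} \textup{(ii)}]
We use two families. In both, $\G$ is contained in a $\GL_2(F)$-conjugate of $\F_q^\times\G(T^m)$. The trace of an element of $\G(T^m)$ is congruent to $2$ modulo $T^{2m}$. So $\fix$ vanishes on $\cB_k$ for $k<2m$, and \eqref{eqTail} gives
\begin{equation}\label{eqSmallL}
L(\G)=O(m+Vq^{-2m}).
\end{equation}

First let $\G=\F_q^\times\G(T^m)$ with $m\geq2$. Then $N\asymp q^{3m}$, and all weights in the core $\cG_{m-1}$ equal $1$. Hence $W=1$ and
$$
h=\frac N{(q-1)q^m}\asymp N^{2/3},\qquad V=\vol(X)-\frac h{q-1},\qquad g-1=\frac{q-1}2\vol(X)-h.
$$
Theorem \ref{thmExact} and \eqref{eqSmallL} give
$$
\ln|\Phi_\G|=c(q)N-\Big(\frac{\ln q}{q-1}+\ln\frac q{q-1}\Big)h+O(N^{1/3}).
$$
This settles the case of odd $q$.

Now let $q$ and $m$ be even. The group
$$
\G'=\left\{\mat abcd\in\SL_2(A):a\equiv d\equiv1\bmod T^m,\quad c\equiv0\bmod T^{2m}\right\}
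$$
is conjugate to $\G(T^m)$ in $\GL_2(F)$, and it has index $\asymp q^{3m}$ in $\SL_2(A)$. The map $\mat abcd\mapsto(b,c/T^{2m})$ is a homomorphism from $\G'$ onto the additive group $(A/T^m)\times(A/T^m)$. The pairs of squares form a subgroup of index $q^m$. Let $\G''$ be its preimage, and put $\G=\F_q^\times\G''$. Then $\G\supseteq\G(T^{3m})$ and $N\asymp q^{4m}$.

If $v=(x,y)$ and $T^m\mid y$, then
$$
u_v(1)=\begin{pmatrix}1+xy&x^2\\y^2&1+xy\end{pmatrix}\in\G.
$$
Therefore $\fix(u(1))\gg Nq^{-m}\asymp N^{3/4}$. Use the core $\cG_{3m}$, and let $\Sigma$ be the sum of $1-1/w(v)$ over its vertices. By \eqref{eqBurn} with $i=0$, we have $\Sigma\gg N^{3/4}$.

We claim that a vertex of type $i$ and weight $w>1$ is joined to the vertices of type $i+1$ by exactly one edge of weight greater than $1$, and that this edge has weight $w$. For $i\geq1$ this holds because a lift of the vertex has only one neighbour of type $i+1$. For $i=0$, note that $\G(T^m)$ is residually a $2$-group, so the stabilizer is conjugate to a non-trivial $2$-subgroup of $\PGL_2(\F_q)$. Such a group fixes one point of $\mathbb P^1(\F_q)$ and acts freely on the others. This proves the claim.

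Consequently all factors in $W$ cancel, except the weights of the $h$ vertices of type $3m$. Likewise the sum of $1-1/w(e)$ over the edges of the core is $\Sigma+O(h)$. The sum of $1/w(e)$ over these edges is $\frac{q+1}2\vol(X)+O(h)$. Thus
$$
V=\vol(X)+\Sigma+O(h),\qquad g-1=\frac{q-1}2\vol(X)+O(h),\qquad\ln W=O(mh).
$$
We have $V\ll mN$, and $h\lesssim N^{2/3}$ by Proposition \ref{propCusps}. Theorem \ref{thmExact} and \eqref{eqSmallL} now give, for large $m$,
\[
\ln|\Phi_\G|-c(q)N=\Sigma\ln q+O(N^{2/3+\eps})\gg N^{3/4}.\qedhere
\]
\end{proof}

\subsection{Prime level}
Let $\fp$ be a prime of degree $d\geq3$. Write $a_k(\fp)$ and $L(\fp)$ for the quantities \eqref{eqL} attached to $\G_0(\fp)$. Put $\kappa=1$ if $d$ is even and $\kappa=0$ otherwise. We have $N=|\fp|+1$ and $h=2$. By \cite{GN} and \cite[\S\S4.2, 4.4]{Pap}, there is a core with
\begin{gather*}
V=\frac{2(q^d-q)}{(q-1)^2(q+1)}+\frac{(q-2)(d-1)}{q-1}+\frac{\kappa q}{q+1},\\
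g=\frac{q^d-q}{q^2-1}-\frac{\kappa q}{q+1},\qquad W^{-1}=(q-1)(q+1)^\kappa.
\end{gather*}
Theorem \ref{thmExact} becomes
$$
|\Phi_{J_0(\fp),\infty}|=\frac{q^{V+1}(1-q^{-2})^{-g}}{(|\fp|+1)(q+1)^\kappa}\,e^{-L(\fp)}.
$$
Taking logarithms, we obtain
\begin{equation}\label{eqE}
E(\fp)=b_\kappa-\ln(1+|\fp|^{-1})-L(\fp),
\end{equation}
where
$$
b_\kappa=\frac{\ln q}{q-1}-qc(q)+\kappa\,\frac{q\ln(1-q^{-1})-\ln(q+1)}{q+1}.
$$

\begin{proof}[Proof of Theorem \ref{thmPrime} \textup{(i)}]
If $k<d$, an element of $\cB_k$ is not scalar modulo $\fp$, so it fixes at most two points of $\mathbb P^1(A/\fp)$. Hence $|a_k(\fp)|\leq1$. For $k\geq d$ we have $a_k(\fp)=O(q^{d-k})$ by \eqref{eqTail}. Therefore
\begin{equation}\label{eqTrunc}
L(\fp)=\sum_{k<d}\frac{a_k(\fp)}k+O(1/d),
\end{equation}
and $|L(\fp)|\leq\ln d+O(1)$. Now apply \eqref{eqE}.
\end{proof}

For the other parts we express $a_k(\fp)$ through quadratic characters. The eigenvalues of $\gamma\in\cB_k$ lie in $F_\infty$ and have absolute values $q^{\pm k}$. They are units integral over $A$, so they are not in $F$. Thus $F[\gamma]$ is a separable quadratic field in which $\infty$ splits. Let $\chi_\gamma$ be its character, and let $\ff_\gamma$ be the product of its ramified primes. The conductor of $\chi_\gamma$ divides $\disc\gamma$, which has degree $2k$. For $\G_0(\fp)$ we have
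$$
\fix(\gamma)-1=\chi_\gamma(\fp)\qquad\text{if }\fp\nmid\disc\gamma.
$$
A non-trivial product $\chi$ of such characters is split at $\infty$, so it does not come from the constant field. If its conductor has degree $f$, the Riemann hypothesis for curves gives
\begin{equation}\label{eqWeil}
\sum_{\deg\fp=d}\chi(\fp)=O\big((f+1)q^{d/2}\big);
\end{equation}
see \cite[Ch.~9]{Ros}.

\begin{lem}\label{lemMass}
The following estimates hold.
\begin{enumerate}
\item[(a)] $\nu_k(\chi_\gamma=\chi)\ll q^{-0.99k}$ for each character $\chi$.
\item[(b)] $\nu_k(\fd\mid\disc\gamma)\ll q^{-k/10}$ if $\fd$ is square-free of degree at least $k/8$.
\item[(c)] $\nu_k(\deg\ff_\gamma<3k/4)\ll q^{-k/10}$.
\item[(d)] $\nu_k(\fl\mid\disc\gamma)\ll1/|\fl|$ if $\fl$ is prime of degree at most $k/3$.
\end{enumerate}
\end{lem}
\begin{proof}
By the divisor bound, $O(q^{k+\eps k})$ elements of $\cB_k$ have a given trace $t$ and a given determinant $\zeta$. So each pair $(t,\zeta)$ has mass $O(q^{-0.99k})$.

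(a) Embed the quadratic field in $F_\infty$. The units of its ring of integers that have absolute value $1$ are constants. So at most $q-1$ units have absolute value $q^k$, and at most $q-1$ pairs $(t,\zeta)$ give this field.

(b) We may assume that $\deg\fd\leq2k$. The congruence $t^2\equiv4\zeta$ has at most $2^{\omega(\fd)}\ll q^{0.01k}$ solutions modulo $\fd$. Each accounts for $O(q^{7k/8})$ values of $t$.

(c) For odd $q$ there are $O(q^{3k/4})$ such fields, and (a) applies. For even $q$, the field is generated by a root of $x^2+x=\sqrt\zeta/t$, so every prime dividing $t$ exactly once is ramified. Thus $t$ has a square-full divisor of degree greater than $k/4$. There are $O(q^{j/2})$ square-full polynomials of degree $j$, so this leaves $O(q^{7k/8})$ values of $t$.

(d) Let $\G$ consist of the elements of $\G_0(\fl)$ whose diagonal entries are congruent modulo $\fl$. It is normal in $\G_0(\fl)$, of index $\asymp|\fl|$. If $\fl\mid\disc\gamma$, then $\gamma$ is conjugate into $\G$, so it has $\gg|\fl|$ fixed points on $\G(1)/\G$. On the other hand, $\G$ has a core with $V\ll|\fl|^3\leq q^k$. So $\int\fix\,d\nu_k\ll1$ by \eqref{eqTail}.
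\end{proof}

\begin{proof}[Proof of Theorem \ref{thmPrime} \textup{(ii)} and \textup{(iii)}]
We may assume that $d$ is large. Put $y=200\log_qd$, and consider $3y\leq k<d/2$. For $\gamma\in\cB_k$ let $\fg_\gamma$ be the product of the primes of degree greater than $y$ which divide $\ff_\gamma$. Call $\gamma$ \emph{good} if $\deg\fg_\gamma\geq k/2$.

By Lemma \ref{lemMass}(d), $\int\deg(\ff_\gamma/\fg_\gamma)\,d\nu_k\ll y$. By Markov's inequality and Lemma \ref{lemMass}(c), the elements which are not good have mass $O(y/k)$. Hence
\begin{equation}\label{eqGood}
a_k(\fp)=a_k^*(\fp)+O(y/k),\qquad a_k^*(\fp):=\int_{\text{good}}\chi_\gamma(\fp)\,d\nu_k(\gamma).
\end{equation}

Put $r=\lceil200d/k\rceil$, so that $4rk<d^2$. We estimate the mass of the good tuples $(\gamma_1,\dots,\gamma_{2r})$ with $\prod\chi_{\gamma_i}=1$. Write $\fg_i=\fg_{\gamma_i}$. A prime dividing one $\fg_i$ must divide at least two. So the ideals $\fd_i=\gcd(\fg_i,\fg_1\cdots\fg_{i-1})$ satisfy
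$$
\sum_i\deg\fd_i\geq\frac12\sum_i\deg\fg_i\geq\frac{rk}2.
$$
Each $\fd_i$ has degree at most $2k$. Hence at least $r/8$ of them have degree at least $k/8$.

Fix $\gamma_1,\dots,\gamma_{i-1}$. Then $\fd_i$ is a product of at most $2k/y$ primes taken from a known set of fewer than $d^2$ primes. This leaves at most $d^{4k/y}=q^{k/50}$ possibilities. By Lemma \ref{lemMass}(b), the $\gamma_i$ with $\deg\fd_i\geq k/8$ have mass at most $q^{-k/20}$. The tuples in question therefore have mass at most $4^rq^{-rk/160}\leq4^rq^{-d}$. Applying \eqref{eqWeil} to the other tuples, we get
$$
\sum_{\deg\fp=d}a_k^*(\fp)^{2r}\ll4^r+d^2q^{d/2}.
$$
Uniformly in our range of $k$ we have $(2k)^{2r}=q^{o(d)}$. So, outside a set of at most $q^{d/2+o(d)}$ primes, $|a_k^*(\fp)|\leq1/k$ for all $3y\leq k<d/2$.

For the remaining primes, this range contributes $O(1)$ to \eqref{eqTrunc}, by \eqref{eqGood}. Put $k_1=\lfloor\frac12\log_qd\rfloor$. The ranges $k_1<k<3y$ and $d/2\leq k<d$ contribute $O(1)$ because $|a_k(\fp)|\leq1$. Thus
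\begin{equation}\label{eqShort}
L(\fp)=\sum_{k\leq k_1}\frac{a_k(\fp)}k+O(1)
\end{equation}
outside the exceptional set. With \eqref{eqE}, this proves (ii).

There are $O(\sqrt d)$ characters $\chi_\gamma$ with $\gamma\in\cB_k$ and $k\leq k_1$. They generate a group of order $2^{O(\sqrt d)}$, whose elements have conductors of degree $O(d)$. By orthogonality and \eqref{eqWeil}, all these characters take the value $1$ at $q^{d-o(d)}$ primes of degree $d$. This count is unchanged when the exceptional set is removed. For such primes $a_k(\fp)=1-q^{-k}$ for all $k\leq k_1$. So $L(\fp)=\ln\ln d+O(1)$ by \eqref{eqShort}, which proves (iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmPrime} \textup{(iv)}]
Let $k<d$. By Lemma \ref{lemMass}(b),
$$
a_k(\fp)=\int\chi_\gamma(\fp)\,d\nu_k(\gamma)+O(q^{-k/10}),
$$
and the error vanishes if $2k<d$. By Lemma \ref{lemMass}(a) and \eqref{eqWeil}, the mean square of the integral over the primes of degree $d$ is $O(q^{-0.99k}+d^2q^{-d/2})=O(q^{-k/5})$. By \eqref{eqTrunc}, the root mean square of $L(\fp)-\sum_{k\leq K}a_k(\fp)/k$ is therefore $O(q^{-K/10}+1/d)$.

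Let $\sigma$ be a Haar-random element of the Galois group of the compositum of all the fields $F[\gamma]$. Put
$$
L(\sigma)=\sum_{k\geq1}\frac1k\int\chi_\gamma(\sigma)\,d\nu_k(\gamma).
$$
This series converges in $L^2$ by Lemma \ref{lemMass}(a). By \eqref{eqWeil}, each fixed partial sum of $L(\fp)$ converges in distribution to the corresponding partial sum of $L(\sigma)$. Hence $L(\fp)$ converges in distribution to $L(\sigma)$. By \eqref{eqE}, $E(\fp)$ converges in distribution to $b_\kappa-L(\sigma)$.

Finally, $L(\sigma)$ has a positive Fourier coefficient at the non-trivial character $\chi_\gamma$ for any $\gamma$ in the support of $\nu_1$. So it is not almost surely constant.
\end{proof}

\end{document}
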